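\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ex}{\mathbf{e}_1}
\newcommand{\ey}{\mathbf{e}_2}

\title[Ground states of RVB Hamiltonians]{Klein states, plaquette flips and ground states of resonating valence bond Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
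We determine the ground states of the $\mathrm{SU}(2)$-invariant Hamiltonian with eight-spin interactions proposed by Cano and Fendley for the resonating valence bond (RVB) state of the square lattice. On any finite subset of $\ZZ^2$, its kernel has a basis indexed by the classes of dimer coverings under plaquette flips. In particular the RVB state is its unique ground state on every rectangle of even area. This was known under the hypothesis that the Klein Hamiltonian has no ground states outside the span of the dimer coverings, a hypothesis which we show to be false. For periodic boundary conditions, we prove that both this span and the span of the RVB states of the flip classes are kernels of Hamiltonians whose range is independent of the size of the system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The short-range \emph{resonating valence bond state}, or \emph{RVB state}, of a finite subset $\Lambda$ of the square lattice is the vector
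$$\sum_{M}\ \bigotimes_{uw\in M}\big(\uparrow_u\downarrow_w-\downarrow_u\uparrow_w\big)\ \in\ (\CC^2)^{\otimes\Lambda},$$
where $M$ runs over the dimer coverings of $\Lambda$ and $u$ is the even endpoint of the dimer $uw$. The summands are called \emph{valence bond states}. Such superpositions go back to Anderson (see \cite{And}), and they are the prototype of a spin liquid. If one pretends that the valence bond states are orthonormal and that no other states exist, one obtains the quantum dimer model of Rokhsar and Kivelson (see \cite{RK}). At its solvable point this model has one ground state for each class of dimer coverings under plaquette flips, namely the sum of the members of the class. A long-standing problem is to find a local $\mathrm{SU}(2)$-invariant Hamiltonian on the actual space of spins which has these ground states and no others.

For the kagome lattice the problem has been solved. Seidel constructed Hamiltonians in \cite{Sei}, and the absence of further ground states was proved in \cite{SPCP} and \cite{ZWS}. The proof rests on an injectivity property of a tensor network, obtained from the linear independence of the valence bond configurations on a cell with free boundary spins. This independence fails for the square lattice because of the corners of the cells (see \cite{WS}).

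For the square lattice, Cano and Fendley observed in \cite{CF} that an earlier Hamiltonian of Fujimoto \cite{Fuj} has unwanted ground states, and gave a new one. It is the sum of the Klein Hamiltonian \cite{Kle} and of flip terms acting on eight spins. They showed that it has exactly the desired ground states provided that the Klein Hamiltonian is \emph{perfect}, meaning that its kernel is spanned by the valence bond states. Chayes, Chayes and Kivelson had proved perfection, with open boundary conditions, for the honeycomb and square-octagon lattices and for the ladder (see \cite{CCK}). It is suggested in \cite{CF} that the same holds for subsets of the square lattice. On the square torus perfection is known to fail (see \cite{RMS}), and the Hamiltonian of Cano and Fendley has been studied there numerically (see \cite{MCA}). To our knowledge, no Hamiltonian of bounded range on the square lattice has been proved to have exactly the desired ground states, for either boundary condition.

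We solve the problem in both cases. For open boundary conditions, we show that the Klein Hamiltonian is not perfect, already on the $3\times 6$ rectangle (Proposition \ref{prop:imperfect}), but that the Hamiltonian of Cano and Fendley nevertheless has exactly the desired kernel on every finite subset of $\ZZ^2$ (Theorem \ref{thm:open}). The proof expands a ground state one site at a time. Each step loses one of the Klein conditions, and a triangularity argument recovers it from a flip term. For periodic boundary conditions, we show that a weak form of local independence, due to Wildeboer and Seidel \cite{WS}, implies that the span of the valence bond states is cut out by local conditions (Theorem \ref{thm:complete}). This gives Hamiltonians with exactly the desired ground states on all large square and honeycomb tori (Corollary \ref{cor:torus}). Their range is large, but does not depend on the torus.

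\section{Dimer coverings and valence bond states}

\subsection{Spin states and multiaffine polynomials}

Let $V$ be a finite set. We write $\cH_V$ for the space of complex polynomials in variables $x_u$, $u\in V$, which have degree at most one in each variable. We identify $\cH_V$ with $(\CC^2)^{\otimes V}$ by letting $\prod_{u\in U}x_u$ be the basis vector whose up spins form the set $U$. The singlet $\uparrow_u\downarrow_w-\downarrow_u\uparrow_w$ then becomes $x_u-x_w$.

\begin{nota}
For $A\subset V$, let $P_A$ be the average of the permutations of the variables indexed by $A$. It is the orthogonal projection onto the states of maximal total spin on $A$. For $\Psi\in\cH_V$, let $\Psi|_A$ be the polynomial obtained by replacing all these variables by a single one. If $\Psi|_A=0$, we say that $\Psi$ \emph{vanishes on} $A$. For disjoint sets $A,B$ we define $\Psi|_{A,B}$ in the same way, with one variable $t$ for $A$ and another variable $s$ for $B$.
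\end{nota}

\begin{lem}\label{lem:sym}
Let $A,B\subset V$ be disjoint. Then $P_AP_B\Psi=0$ if and only if $\Psi|_{A,B}=0$.
\end{lem}

\begin{proof}
The polynomials $\Psi$ and $P_AP_B\Psi$ have the same restriction. The $k$-th elementary symmetric polynomial in the variables of $A$ restricts to $\binom{|A|}{k}t^k$, and similarly for $B$. Hence restriction is injective on the image of $P_AP_B$.
\end{proof}

\subsection{Matchings and flips}

Let $G$ be a finite simple graph with vertex set $V$, and fix an orientation of its edges. For a matching $m$, let $V(m)$ be the set of vertices covered by $m$, and set
$$p_m:=\prod_{(u\to w)\in m}(x_u-x_w)\in\cH_{V(m)}.$$
A \emph{dimer covering} is a perfect matching $M$, and $p_M$ is the corresponding \emph{valence bond state}. It has total spin $0$.

\begin{nota}
For $X\subset V$, let $\cM(X)$ be the set of matchings which cover $X$ and all of whose edges meet $X$. Thus $\cM(V)$ is the set of dimer coverings.
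\end{nota}

\begin{defn}
Let $\cC$ be a set of even cycles of $G$. If a matching $m$ contains every second edge of a cycle $C\in\cC$, then its \emph{flip} along $C$ is the symmetric difference $m\triangle C$. The \emph{flip classes} are the classes of the equivalence relation on $\cM(V)$ generated by flips. The \emph{RVB state} of a flip class $\cO$ is
$$\Phi_\cO:=\sum_{M\in\cO}p_M.$$
\end{defn}

A finite set $\Lambda\subset\ZZ^2$ is always viewed as an induced subgraph of the square lattice, with edges oriented from even to odd vertices. In this case $\cC$ is the set of \emph{plaquettes} $\{v,v+\ex,v+\ey,v+\ex+\ey\}$ contained in $\Lambda$, where $\ex=(1,0)$ and $\ey=(0,1)$.

\subsection{A triangularity criterion}

We will need to know that certain families of polynomials $p_m$ remain independent after some variables have been identified. Let $\xi_y$, $y\in V$, be indeterminates, not necessarily distinct, and let $q_m$ be obtained from $p_m$ by substituting $\xi_y$ for $x_y$. Let $X\subset V$ and $\cN\subset\cM(X)$. Fix a total order on $X$, and regard the vertices outside $X$ as later than those of $X$. An \emph{exit} of $y\in X$ is a vertex $y'$ later than $y$ such that the edge $yy'$ belongs to some element of $\cN$.

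\begin{lem}\label{lem:tri}
Assume that $q_m\neq0$ for all $m\in\cN$, and let $\Delta_m$ be polynomials with $\sum_{m\in\cN}q_m\Delta_m=0$. Assume that each $y\in X$ has at most two exits, and that whenever it has two exits $y',y''$,
\begin{enumerate}
\item $\xi_{y'}\neq\xi_{y''}$,
\item $\xi_y$ occurs in no $\Delta_m$, and $\xi_y\neq\xi_u$ for all $u$ later than $y$.
\end{enumerate}
Then $\Delta_m=0$ for all $m\in\cN$.
\end{lem}

\begin{proof}
Otherwise choose a minimal nonempty set of nonzero terms with sum zero. It has at least two elements. Let $y$ be the first vertex of $X$ whose partner is not the same in all the corresponding matchings. The edges covering the earlier vertices are common to these matchings, and we cancel their factors. None of these edges covers $y$. Hence $y$ has two exits and the relation becomes
$$(\xi_y-\xi_{y'})A+(\xi_y-\xi_{y''})B=0,$$
where $A$ and $B$ are nonempty sums which by $(2)$ do not involve $\xi_y$. Substituting $\xi_{y''}$ for $\xi_y$ and using $(1)$ gives $A=0$, contradicting minimality.
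\end{proof}

\begin{exa}\label{ex:indep}
Let $X=\Lambda\subset\ZZ^2$ and $\xi_y=x_y$. Order the rows from bottom to top and each row from left to right. The exits of $y$ are among $y+\ex$ and $y+\ey$. We recover the fact, proved in \cite{CCK}, that the valence bond states of $\Lambda$ are linearly independent.
\end{exa}

\section{The Cano--Fendley Hamiltonian}

In this section we work with open boundary conditions. Throughout, $\Lambda$ and $\Gamma$ denote finite subsets of $\ZZ^2$.

\subsection{Klein states}

For $y\in\Lambda$, let $N_\Lambda[y]$ consist of $y$ and its neighbours in $\Lambda$.

\begin{defn}[Klein, \cite{Kle}]
The \emph{Klein Hamiltonian} of $\Lambda$ is
$$H^{\mathrm K}_\Lambda:=\sum_{y\in\Lambda}P_{N_\Lambda[y]}.$$
An element of its kernel will be called a \emph{Klein state} of $\Lambda$.
\end{defn}

By Lemma \ref{lem:sym}, the Klein states are the elements of $\cH_\Lambda$ which vanish on every $N_\Lambda[y]$. Valence bond states clearly have this property. There are however other Klein states.

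\begin{prop}\label{prop:imperfect}
Assume that $\Lambda$ is a disjoint union of dominoes and of $k$ squares of size $3\times3$. Then $\Lambda$ has a nonzero Klein state of total spin $k/2$. In particular, the Klein Hamiltonian is not perfect on the $3\times6$ rectangle, nor on any rectangle whose sides are even and at least $6$.
\end{prop}

\begin{proof}
Consider a $3\times3$ square with centre $o$. Let $u_i$, $i\in\ZZ/4\ZZ$, be the neighbours of $o$ in cyclic order, and let $c_i$ be the corner adjacent to $u_i$ and $u_{i+1}$. The polynomial
$$\Theta:=\prod_i(x_{c_i}-x_{u_i})-\prod_i(x_{c_i}-x_{u_{i+1}})$$
is nonzero and has total spin $0$. Each of the two products vanishes on the closed neighbourhood of every $u_i$ and every $c_i$. Their difference vanishes on $\{u_1,u_2,u_3,u_4\}$. Hence $x_o\Theta$ is a Klein state of the square. The product of these polynomials over the $k$ squares and of the singlets on the dominoes is the required state. The rectangles in the statement admit dimer coverings, and also a decomposition with $k=2$.
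\end{proof}

\subsection{Flip terms}

Let $Q\subset\Lambda$ be a plaquette, let $\{u,l\}$ be one of its diagonals and $\{d,d'\}$ the other one. Let $U$ consist of $u$ and its neighbours in $\Lambda\setminus Q$, and let $L$ consist of $l$ and its neighbours in $\Lambda\setminus Q$. Let $\tau$ be the exchange of $x_d$ and $x_{d'}$. The associated \emph{flip term} is the orthogonal projection
$$\tfrac12(1-\tau)P_UP_L.$$
It is $\mathrm{SU}(2)$-invariant and acts on at most eight spins. By Lemma \ref{lem:sym}, it annihilates $\Psi$ if and only if
\begin{equation}\label{eq:flip}
(1-\tau)\Psi|_{U,L}=0.
\end{equation}

\begin{defn}[Cano and Fendley, \cite{CF}]
The Hamiltonian $H^{\mathrm{CF}}_\Lambda$ is the sum of $H^{\mathrm K}_\Lambda$ and of the two flip terms of each plaquette of $\Lambda$.
\end{defn}

This is the version called ``positive overlap'' in \cite{CF}, which corresponds to our orientation of the edges. The next statement is also found there. We include a proof, since the independence of the restricted polynomials needs to be checked.

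\begin{lem}\label{lem:inside}
A combination $\Psi=\sum_M\lambda_Mp_M$ of valence bond states lies in the kernel of $H^{\mathrm{CF}}_\Lambda$ if and only if $\lambda_M$ is constant on each flip class.
\end{lem}

\begin{proof}
Consider a flip term. We have $p_M|_{U,L}=0$ unless $M$ matches both $u$ and $l$ inside $Q$. Each dimer covering $n$ of $\Lambda\setminus Q$ has two such extensions $n',n''$, which differ by the flip along $Q$. Since
$$(t-x_d)(s-x_{d'})-(t-x_{d'})(s-x_d)=(t-s)(x_d-x_{d'}),$$
we get
\begin{equation}\label{eq:coeff}
(1-\tau)\Psi|_{U,L}=\pm(t-s)(x_d-x_{d'})\sum_n(\lambda_{n'}-\lambda_{n''})\,p_n|_{U,L}.
\end{equation}
Hence the condition is sufficient.

Conversely, take for $u$ the lower left corner of $Q$. We apply Lemma \ref{lem:tri} to the sum in \eqref{eq:coeff}, with $X=\Lambda\setminus Q$. We order the rows from bottom to top and each row from right to left. The only identified pairs in $X$ are $\{u-\ey,u-\ex\}$ and $\{l+\ex,l+\ey\}$. These are not edges, so $p_n|_{U,L}\neq0$. The possible exits $y-\ex$, $y+\ey$ of a vertex $y$ differ by $\ex+\ey$, so they do not form one of these pairs. The earlier members of the two pairs are $u-\ey$ and $l+\ex$. Each has at most one exit, because $u$ and $l$ lie in $Q$. The Lemma therefore gives $\lambda_{n'}=\lambda_{n''}$ for all $n$.
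\end{proof}

\subsection{Removing a corner}

We first show that a Klein state automatically satisfies \eqref{eq:flip} for a plaquette with a missing vertex.

\begin{lem}\label{lem:three}
Let $F$ be a Klein state of $\Gamma$. Let $Q$ be a plaquette of $\ZZ^2$ with diagonals $\{u,l\}$ and $\{d,d'\}$, such that $Q\cap\Gamma=\{u,l,d\}$. Then $F|_{U,L}=0$, where $U=N_\Gamma[u]\setminus\{d\}$ and $L=N_\Gamma[l]\setminus\{d\}$.
\end{lem}

\begin{proof}
The polynomial $F|_{U,L}$ has degree at most one in $x_d$, and it vanishes both for $x_d=t$ and for $x_d=s$.
\end{proof}

\begin{nota}
Given a vertex $v$, we set $a=v+\ex$, $b=v+\ey$, $c=v+\ex+\ey$ and $Q=\{v,a,b,c\}$. For the rest of this section $\tau$ is the exchange of $x_a$ and $x_b$.
\end{nota}

\begin{lem}\label{lem:corner}
Let $F$ be a Klein state of $\Gamma$, and let $v\in\Gamma$ be such that $v-\ex,v-\ey\notin\Gamma$. If $Q\subset\Gamma$, assume moreover that $(1-\tau)F|_L=0$, where $L=N_\Gamma[c]\setminus\{a,b\}$. Then
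$$F=(x_v-x_a)F_a+(x_v-x_b)F_b,$$
where for $y\in\{a,b\}$ the polynomial $F_y$ is a Klein state of $\Gamma\setminus\{v,y\}$, and is zero if $y\notin\Gamma$.
\end{lem}

\begin{proof}
If $a,b\notin\Gamma$, then $F$ vanishes on $\{v\}$, so $F=0$. If $a\in\Gamma$ and $b\notin\Gamma$, then $F=(x_v-x_a)F_a$ with $F_a\in\cH_{\Gamma\setminus\{v,a\}}$. For $y\in\Gamma\setminus\{v,a\}$ we have $v\notin N_\Gamma[y]$. Hence $F_a$ vanishes on $N_\Gamma[y]\setminus\{a\}$, as required. The case $a\notin\Gamma$, $b\in\Gamma$ is symmetric.

Now let $a,b\in\Gamma$. The elements of $\cH_{\{v,a,b\}}$ vanishing on $\{v,a,b\}$ form a space of dimension four, with basis
$$x_v-x_a,\qquad(x_v-x_a)x_b,\qquad x_v-x_b,\qquad(x_v-x_b)x_a.$$
This gives a decomposition with $F_a\in\cH_{\Gamma\setminus\{v,a\}}$ and $F_b\in\cH_{\Gamma\setminus\{v,b\}}$. By symmetry it suffices to show that $F_a$ is a Klein state.

Let $y\in\Gamma\setminus\{v,a\}$. Substituting $x_b$ for $x_v$ in $F$ gives $(x_b-x_a)F_a$. This polynomial vanishes on $N_\Gamma[y]\setminus\{v\}$, since $v\in N_\Gamma[y]$ only for $y=b$. If $y\neq c$, then $N_\Gamma[y]$ does not contain both $a$ and $b$. Hence $F_a$ vanishes on $N_\Gamma[y]\setminus\{v,a\}$.

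It remains to treat $y=c$, in which case $Q\subset\Gamma$. Write $F_a|_L=f_a(x_b)$ and $F_b|_L=f_b(x_a)$, omitting the other variables from the notation. The function $\delta:=f_a-f_b$ is affine, so
$$0=(1-\tau)F|_L=(x_v-x_a)\delta(x_b)-(x_v-x_b)\delta(x_a)=(x_b-x_a)\delta(x_v).$$
Thus $f_a=f_b$. Let $s$ be the common variable of $L$. As $F$ vanishes on $N_\Gamma[c]=L\cup\{a,b\}$, we also have $f_a(s)+f_b(s)=0$. Therefore $f_a(s)=0$, that is, $F_a$ vanishes on $L\cup\{b\}$.
\end{proof}

\subsection{Ground states}

The polynomials $F_a$ and $F_b$ do not obviously inherit condition \eqref{eq:flip}, so we cannot simply iterate Lemma \ref{lem:corner}. Instead we go back to the original state each time this condition is needed. Order $\Lambda$ as in Example \ref{ex:indep}.

\begin{prop}\label{prop:expand}
Let $\Psi\in\ker H^{\mathrm{CF}}_\Lambda$ and let $X$ be an initial segment of $\Lambda$. Then
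\begin{equation}\label{eq:expand}
\Psi=\sum_{m\in\cM(X)}p_mF_m,
\end{equation}
where each $F_m$ is a Klein state of $\Lambda_m:=\Lambda\setminus V(m)$.
\end{prop}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Assume that \eqref{eq:expand} holds and let $v$ be the first vertex outside $X$. A matching $m$ which covers $v$ already lies in $\cM(X\cup\{v\})$. If $m$ does not cover $v$, then $v\in\Lambda_m$ while $v-\ex,v-\ey\notin\Lambda_m$. If Lemma \ref{lem:corner} applies to $F_m$, it splits $p_mF_m$ into terms of the required form. So we may assume that $Q\subset\Lambda$, and we have to prove that
$$\Delta_m:=(1-\tau)F_m|_L=0\qquad\text{for all }m\in\cN:=\{m\in\cM(X)\mid Q\subset\Lambda_m\},$$
where $L=\{c,c+\ex,c+\ey\}\cap\Lambda$. Notice that the elements of $L\cup\{b\}$ are neither in $X$ nor adjacent to $X$. Hence they lie in $\Lambda_m$ for every $m\in\cM(X)$.

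Set $w=v-\ex$, $z=v-\ey$ and $U=\{v,w,z\}\cap\Lambda$. We insert \eqref{eq:expand} in the equation $(1-\tau)\Psi|_{U,L}=0$. If $m$ covers $v$, then it contains $vw$ or $vz$, so $p_m|_U=0$. If $m$ covers $a$ but not $v$, then $F_m|_L=0$ by Lemma \ref{lem:three}. The remaining matchings are those of $\cN$, and for them $p_m$ involves no variable of $L\cup Q$. Taking $x_v$ as the common variable of $U$, we obtain
$$\sum_{m\in\cN}p_m|_U\,\Delta_m=0.$$
Here $p_m|_U\neq0$, since $m$ does not cover $v$ and $w,z$ are not adjacent.

We apply Lemma \ref{lem:tri} with a new order on $X$. The rows are still read from bottom to top. The rows below $v$ are read from right to left, and the row of $v$ from left to right. Every vertex has at most two exits. The vertex $v$ is never an exit, so $w$ and $z$ have at most one. The variable of any other vertex of $X$ is not identified with another variable, and it occurs in no $\Delta_m$. This gives condition $(2)$. Condition $(1)$ could only fail at a vertex with exits $w$ and $z$, which would have to be $v-\ex-\ey$. But this vertex comes after $z$. Hence $\Delta_m=0$ for all $m\in\cN$.
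\end{proof}

For $X=\Lambda$ the Proposition says that $\Psi$ is a combination of valence bond states. Together with Lemma \ref{lem:inside} and Example \ref{ex:indep}, this proves:

\begin{thm}\label{thm:open}
For every finite set $\Lambda\subset\ZZ^2$, the states $\Phi_\cO$, where $\cO$ runs over the flip classes of dimer coverings of $\Lambda$, form a basis of $\ker H^{\mathrm{CF}}_\Lambda$.
\end{thm}

\begin{cor}
Assume that $\Lambda$ has a dimer covering and that the union of the closed unit squares centred at its points is a topological disc. Then the RVB state $\sum_Mp_M$ is, up to a scalar, the unique ground state of $H^{\mathrm{CF}}_\Lambda$. This applies to every rectangle of even area.
\end{cor}

\begin{proof}
The Hamiltonian is positive semidefinite, and any two domino tilings of such a region are connected by flips (see \cite{Thu}, \cite{STCR}).
\end{proof}

\section{Local independence and completeness}

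A torus has no corner from which to start the above induction. The purpose of this section is to replace that induction by a local argument. We return to a finite simple graph $G$, which we assume to have no isolated vertex. We write $B_r(v)$ for the set of vertices at distance at most $r$ from $v$.

\subsection{Local independence and stresses}

For $\Omega\subset V$ set
$$K(\Omega):=\sum_{m\in\cM(\Omega)}p_m\cH_{V\setminus V(m)}\ \subset\ \cH_V.$$
For an edge $e$, let $K(\Omega;e)$ be the same sum restricted to the matchings containing $e$. Membership in these spaces is a condition on the spins at distance at most one from $\Omega$. Every valence bond state lies in $K(\Omega)$.

\begin{defn}[Wildeboer and Seidel, \cite{WS}]
We say that $G$ is \emph{$r$-independent} if for every $v\in V$ the sum
$$K(B_r(v))=\sum_{e\ni v}K(B_r(v);e)$$
is direct.
\end{defn}

In \cite{WS} this property is formulated for a cell rather than a ball. It is verified there for the square lattice by an exact computer calculation involving more than half a million states. We give a proof by hand, so that our results do not depend on that calculation.

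\begin{defn}
A \emph{stress} on $\Omega$ is a family of polynomials $F_{uw}=-F_{wu}\in\cH_{V\setminus\{u,w\}}$, indexed by the pairs of adjacent vertices, such that
\begin{equation}\label{eq:stress}
\sum_{u\sim w}(x_w-x_u)F_{wu}=0\qquad\text{for all }w\in\Omega.
\end{equation}
\end{defn}

The polynomials $F_{wu}$ do not involve $x_w$. Hence \eqref{eq:stress} remains true when the factor $x_w-x_u$ is replaced by $t-x_u$, for any $t$. Equations of the same shape define the discrete holomorphic quadratic differentials of \cite{LP}. What matters here is that the unknowns are multiaffine.

\begin{lem}\label{lem:stress}
Assume that for every $v$, every stress on $B_r(v)$ is zero on the edges at $v$. Then $G$ is $r$-independent.
\end{lem}

\begin{proof}
Consider a relation $\sum_{m\in\cM(B_r(v))}p_m\varphi_m=0$ with $\varphi_m\in\cH_{V\setminus V(m)}$. Define $F_{wu}$ by $(x_w-x_u)F_{wu}=\sum_{m\ni wu}p_m\varphi_m$. Each $m$ has exactly one edge at each $w\in B_r(v)$, so this is a stress on $B_r(v)$. Hence $\sum_{m\ni e}p_m\varphi_m=0$ for every edge $e$ at $v$.
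\end{proof}

\begin{prop}\label{prop:cubic}
Assume that all vertices of $G$ have degree three, that $G$ has no cycle of length four and that every ball of radius $r$ contains a cycle. Then $G$ is $r$-independent.
\end{prop}

\begin{proof}
Consider a stress on $\Omega=B_r(v)$. If $w\in\Omega$ has neighbours $u,u',z$, then \eqref{eq:stress} gives
$$(x_z-x_u)F_{uw}=(x_z-x_{u'})F_{wu'}.$$
As $\Omega$ is connected, either all the edges meeting $\Omega$ carry the zero polynomial, or none does. Assume the latter. Let $(w_i)_{i\in\ZZ/k\ZZ}$ be a shortest cycle in $\Omega$. It has no chord, so the third neighbour $z_i$ of $w_i$ is not on the cycle. Multiplying the above equalities along the cycle, we get
$$\prod_i(x_{z_i}-x_{w_{i-1}})=\prod_i(x_{z_i}-x_{w_{i+1}}).$$
Comparing the factors containing $x_{w_0}$ gives $z_1=z_{-1}$. Then $z_1,w_1,w_0,w_{-1}$ is a cycle of length four, a contradiction.
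\end{proof}

\subsection{The square lattice}

In this subsection $G$ is a square torus with both sides at least $18$, and $(F_{uw})$ is a stress on a set $\Omega$.

Let $w_0,\dots,w_k$ be a path with $w_1,\dots,w_{k-1}\in\Omega$. For $0<i<k$, the \emph{side neighbours} of $w_i$ are its two neighbours other than $w_{i-1}$ and $w_{i+1}$. A linear subspace $Z\subset\CC^V$ is \emph{adapted} to the path if for each $0<i<k$ the coordinates of the two side neighbours of $w_i$ are equal on $Z$, but not identically equal to $x_{w_{i-1}}$.

\begin{lem}\label{lem:path}
\leavevmode
\begin{enumerate}
\item If $w\in\Omega$, then $F_{uw}$ is zero at every point where the three neighbours of $w$ other than $u$ have equal coordinates.
\item If $Z$ is adapted to $w_0,\dots,w_k$ and some $F_{w_jw_{j+1}}$ is zero on $Z$, then $F_{w_0w_1}$ is zero on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In $(1)$, let $t$ be the common coordinate. Then \eqref{eq:stress} gives $(t-x_u)F_{wu}=0$, and $F_{wu}$ does not involve $x_u$. In $(2)$, let $t_i$ be the common coordinate of the side neighbours of $w_i$. On $Z$ we have
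$$(t_i-x_{w_{i-1}})F_{w_{i-1}w_i}=(t_i-x_{w_{i+1}})F_{w_iw_{i+1}},$$
and $t_i-x_{w_{i-1}}$ is a nonzero element of the coordinate ring of $Z$, which is a domain. The claim follows by descending induction.
\end{proof}

\begin{nota}
We write $ij$ for the vertex $(i,j)$, and $[y,y']$ for $x_y-x_{y'}$. A list of disjoint sets of vertices stands for the subspace on which the coordinates are equal within each set.
\end{nota}

The next two proofs repeat the following step. Let $f$ be a polynomial of which some linear factors $[y,y']$ are known, and let $g$ be the quotient of $f$ by their product. Call a vertex \emph{used} if it occurs in a known factor and $f$ has degree at most one in its variable. Then $g$ does not involve the used vertices. Suppose that $f$ is zero on a subspace $Z$ given by a list, and that none of the known factors is. Then $g$ is zero on $Z$, hence also on the larger subspace obtained by deleting the used vertices from the list. If what remains is a single equation $x_y=x_{y'}$, we have found a new factor $[y,y']$. If no equation remains, then $f=0$.

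\begin{lem}\label{lem:turn}
Let $y_0,y_1,y_2,y_3$ be a path around a plaquette, and assume that $B_3(y_1)\cup B_3(y_2)\subset\Omega$. Then $F_{y_1y_2}$ is zero at every point where the side neighbours of $y_1$ have equal coordinates and the side neighbours of $y_2$ have equal coordinates.
\end{lem}

\begin{proof}
We may assume that the path is $12,11,21,22$. Let $f$ be obtained from $F_{11,21}$ by setting $x_{20}=x_{31}$ and $x_{10}=x_{01}$. It has degree at most one in every variable except $x_{31}$ and $x_{01}$. In each row of the following table, $Z$ is defined by these two equations together with the given list. It is adapted to the given path, and Lemma \ref{lem:path}$(1)$ applies to the last edge of that path. Hence $f$ is zero on $Z$.
$$\begin{array}{l|l|l}
\text{path}&Z&\text{new factors of }f\\ \hline
11,21&\{22,31\}&[22,31],\ [12,01]\\
11,21,22&\{12,23,32\}&[23,32],\ [13,02]\\
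11,21,22,23&\{12,32\},\{13,24,33\}&[24,33],\ [14,03]\\
11,21,22,23,33&\{13,24\},\{12,32,34,43\}&[34,43]\\
11,21,22,23,24&\{12,32\},\{13,33\},\{14,25,34\}&
\end{array}$$
In each of the first four rows, the step described above gives the first factor listed. In the first three rows the second factor follows by the reflection $(i,j)\mapsto(3-i,j)$, which preserves the hypotheses. In the last row all listed vertices except $25$ are used. Hence $f=0$.
\end{proof}

\begin{prop}[compare \cite{WS}]\label{prop:square}
A square torus with both sides at least $18$ is $7$-independent.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stress} and symmetry, it suffices to show that $F_{11,21}=0$ when $\Omega=B_7(11)$. Let $f$ be obtained from $F_{11,21}$ by setting $x_{20}=x_{31}$. In each row below, $Z$ is defined by this equation together with the given list, and it is adapted to the given path. In the rows marked $*$, Lemma \ref{lem:turn} applies to the last four vertices of the path. In the other rows, Lemma \ref{lem:path}$(1)$ applies to its last edge. In all cases $f$ is zero on $Z$ by Lemma \ref{lem:path}$(2)$.
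$$\begin{array}{ll|l|l}
&\text{path}&Z&\text{new factor of }f\\ \hline
{*}&11,21,22,12&\{23,32\}&[23,32]\\
{*}&11,21,22,32,31&\{12,23\},\{33,42\}&[33,42]\\
&11,21,22,23&\{12,32\},\{13,24,33\}&[13,24]\\
{*}&11,21,22,23,13,12&\{12,32\},\{24,33\},\{03,14\}&[03,14]\\
{*}&11,21,22,32,33,23&\{12,23\},\{31,42\},\{34,43\}&[34,43]\\
&11,21,22,23,24&\{12,32\},\{13,33\},\{14,25,34\}&
\end{array}$$
In the last row all listed vertices except $25$ are used, so $f=0$. Thus $[20,31]$ divides $F_{11,21}$. By the reflection $(i,j)\mapsto(i,2-j)$, so does $[22,31]$. Since $F_{11,21}$ has degree at most one in $x_{31}$, it is zero.
\end{proof}

\subsection{Completeness}\label{sec:complete}

Let $G$ be $r$-independent. Following \cite{Sei} and \cite{WS}, we attach to each vertex $v$ operators which detect the dimer covering it. The spaces $K(B_r(v);e)$, $e\ni v$, are obtained from independent subspaces of $\cH_{B_{r+1}(v)}$ by tensoring with the remaining spins. Enlarge one of these subspaces so that their direct sum is all of $\cH_{B_{r+1}(v)}$. Let $D_{v,e}$ be the corresponding projections, which are in general not orthogonal. They act only on the spins of $B_{r+1}(v)$, and they satisfy
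\begin{equation}\label{eq:D}
\sum_{e\ni v}D_{v,e}=1,\qquad D_{v,e}(p_m\varphi)=\begin{cases}p_m\varphi&\text{if }e\in m,\\0&\text{otherwise,}\end{cases}
\end{equation}
for every matching $m$ covering $B_r(v)$ and every $\varphi\in\cH_{V\setminus V(m)}$.

\begin{rem}\label{rem:indep}
A suitable product of these operators fixes a given valence bond state and annihilates all the others. Hence the valence bond states of $G$ are linearly independent. This is how the operators are used in \cite{WS}.
\end{rem}

We now apply such products to states which are only locally combinations of valence bond states. The operators need not commute, and they need not preserve the spaces $K(\Omega)$. We therefore arrange them in a circuit of bounded depth and use the standard light cone argument for such circuits.

\begin{thm}\label{thm:complete}
Let $G$ be $r$-independent, and assume that every ball of radius $2r+2$ has at most $\kappa$ vertices. If $R\geq(2r+2)\kappa$, then the valence bond states form a basis of
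$$\bigcap_{v\in V}K(B_R(v)).$$
\end{thm}

\begin{proof}
By Remark \ref{rem:indep}, we only have to show that an element $\Psi$ of the intersection is a combination of valence bond states.

Colour the vertices greedily with colours $1,\dots,\kappa$, so that distinct vertices of the same colour are at distance more than $2r+2$. Operators attached to vertices at such a distance act on disjoint sets of spins, and therefore commute. Let $\omega$ be a function assigning to each vertex $y$ an edge $\omega(y)$ containing it. Let $D_\omega$ be the product of all the $D_{y,\omega(y)}$, where the operators of colour $1$ act first, then those of colour $2$, and so on. By \eqref{eq:D} we have
\begin{equation}\label{eq:sum}
\Psi=\sum_\omega D_\omega\Psi.
\end{equation}

Fix $\omega$ and a vertex $u$, and write $\omega(u)=uw$. Set $\rho_i=r+2+(\kappa-i)(2r+2)$. Call a vertex of colour $i$ \emph{inner} if it lies in $B_{\rho_i}(u)$, and \emph{outer} otherwise. Both $u$ and $w$ are inner. If $i<j$, an outer vertex of colour $i$ and an inner vertex of colour $j$ are at distance more than $\rho_i-\rho_j\geq2r+2$. Hence
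$$D_\omega=D_{\mathrm{out}}D_{\mathrm{in}},$$
where the two factors are the ordered products over the outer and the inner vertices. Outer vertices are at distance more than $r+2$ from $u$, so $D_{\mathrm{out}}$ does not act on the spins $u$ and $w$.

If $y$ is inner, then $B_r(y)\subset B_R(u)$, because $\rho_1+r=(2r+2)\kappa$. Write $\Psi=\sum_{m\in\cM(B_R(u))}p_m\varphi_m$ with $\varphi_m\in\cH_{V\setminus V(m)}$. By \eqref{eq:D}, $D_{\mathrm{in}}\Psi$ is the sum of those terms for which $m$ contains $\omega(y)$ for every inner vertex $y$. There is no such term unless $\omega(w)=uw$. In any case $D_{\mathrm{in}}\Psi$ lies in $(x_u-x_w)\cH_{V\setminus\{u,w\}}$, a space which is preserved by $D_{\mathrm{out}}$.

Since $u$ was arbitrary, $D_\omega\Psi=0$ unless the edges $\omega(y)$ form a dimer covering $M$. In that case $D_\omega\Psi$ is divisible by $x_u-x_w$ for every $uw\in M$. Being multiaffine, it is then a scalar multiple of $p_M$. We conclude by \eqref{eq:sum}.
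\end{proof}

\section{Application: Hamiltonians with periodic boundary conditions}

We keep the notation of Subsection \ref{sec:complete}, and let $\cC$ be a set of even cycles of $G$ of length at most $\ell$. We use Theorem \ref{thm:complete} to find the ground states of Hamiltonians built by the recipe of \cite{Sei} (see also \cite{ZWS}).

For $\Omega\subset V$, the flips along the cycles of $\cC$ contained in $\Omega$ generate an equivalence relation on $\cM(\Omega)$. All the matchings of a class $\cN$ cover the same set $V(\cN)$. We set
$$W(\Omega):=\sum_{\cN}\Big(\sum_{m\in\cN}p_m\Big)\cH_{V\setminus V(\cN)}\ \subset\ K(\Omega).$$

\begin{defn}
Let $\Pi_v$ be the orthogonal projection onto $W(B_R(v))$. We define
$$H_{R,\cC}:=\sum_{v\in V}(1-\Pi_v).$$
\end{defn}

The term $1-\Pi_v$ is $\mathrm{SU}(2)$-invariant and acts only on the spins of $B_{R+1}(v)$. It depends only on the oriented edges and the cycles of $\cC$ which lie in this ball.

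\begin{thm}\label{thm:parent}
Let $G$ be $r$-independent, and let $\kappa$ be as in Theorem \ref{thm:complete}. If $R\geq\max\{(2r+2)\kappa,\ r+\ell\}$, then the RVB states $\Phi_\cO$ of the flip classes form a basis of $\ker H_{R,\cC}$.
\end{thm}

\begin{proof}
These states are independent by Remark \ref{rem:indep}. Let $\Omega\subset V$, and group the elements of a flip class $\cO$ according to their edges disjoint from $\Omega$. In each group, the remaining edges run over a union of classes of $\cM(\Omega)$. Hence $\Phi_\cO\in W(\Omega)$, and $\Phi_\cO$ lies in the kernel.

Conversely, let $\Psi$ be in the kernel. By Theorem \ref{thm:complete} we can write $\Psi=\sum_M\lambda_Mp_M$. Let $C\in\cC$, and let $n,n'$ be its two perfect matchings. Let $D_n$ be the product, in any order, of the operators $D_{y,e}$ with $y\in e\in n$, and define $D_{n'}$ similarly. Choose an operator $T$ on the spins of $C$ with $Tp_n=p_{n'}$, and set $h:=D_{n'}-TD_n$.

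Let $u$ be a vertex of $C$. Since $R\geq r+\ell$, the ball $B_R(u)$ contains $B_r(y)$ for all vertices $y$ of $C$. For a class $\cN\subset\cM(B_R(u))$ and $\varphi\in\cH_{V\setminus V(\cN)}$, equation \eqref{eq:D} gives
$$h\sum_{m\in\cN}p_m\varphi=\sum_{m\in\cN,\ m\supset n'}p_m\varphi-\sum_{m\in\cN,\ m\supset n}p_{m\triangle C}\,\varphi=0.$$
So $h$ annihilates $W(B_R(u))$, and therefore
$$0=h\Psi=\sum_{M\supset n'}(\lambda_M-\lambda_{M\triangle C})\,p_M.$$
It follows that $\lambda_M$ is constant on each flip class.
\end{proof}

\begin{cor}\label{cor:torus}
For each of the square and honeycomb lattices, with edges oriented from one sublattice to the other, there are two positive semidefinite interactions of finite range, invariant under $\mathrm{SU}(2)$ and the symmetries of the lattice, with the following properties on every bipartite torus with sufficiently large sides.
\begin{enumerate}
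\item The ground space of the first one has as a basis the valence bond states.
\item The ground space of the second one has as a basis the RVB states of the classes of dimer coverings under flips along faces.
\end{enumerate}
\end{cor}

\begin{proof}
Large square tori are $7$-independent by Proposition \ref{prop:square}, and large honeycomb tori are $3$-independent by Proposition \ref{prop:cubic}. Apply Theorem \ref{thm:parent}, taking for $\cC$ the empty set in $(1)$ and the set of faces in $(2)$. The radius $R$ does not depend on the torus, and neither do the local terms once the torus is large. A symmetry of the lattice sends $p_m$ to the polynomial of the image of $m$, up to a sign which depends only on the number of edges of $m$. Hence it permutes the spaces $W(B_R(v))$.
\end{proof}

\begin{rem}
We have not tried to optimize the range. For the square lattice the proof gives $\kappa=545$ and $R=8720$. We do not know whether the eight-spin Hamiltonian of Cano and Fendley already has exactly the ground states of Corollary \ref{cor:torus}$(2)$ on large tori, and we make no claim about spectral gaps. Theorem \ref{thm:parent} requires neither planarity nor a particular orientation of the edges, so Proposition \ref{prop:cubic} also makes it applicable to trivalent lattices in three dimensions. It would apply to the triangular and cubic lattices if these were $r$-independent for some $r$, which we have not been able to decide.
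\end{rem}

\begin{thebibliography}{99}

\bibitem{And} P.~W.~Anderson, \emph{The resonating valence bond state in $\mathrm{La_2CuO_4}$ and superconductivity}, Science \textbf{235} (1987), 1196--1198.

\bibitem{CF} J.~Cano, P.~Fendley, \emph{Spin Hamiltonians with resonating-valence-bond ground states}, Phys. Rev. Lett. \textbf{105} (2010), 067205; arXiv:0910.5708.

\bibitem{CCK} J.~T.~Chayes, L.~Chayes, S.~A.~Kivelson, \emph{Valence bond ground states in a frustrated two-dimensional spin-$1/2$ Heisenberg antiferromagnet}, Comm. Math. Phys. \textbf{123} (1989), 53--83.

\bibitem{Fuj} S.~Fujimoto, Phys. Rev. B \textbf{72} (2005), 024429.

\bibitem{Kle} D.~J.~Klein, \emph{Exact ground states for a class of antiferromagnetic Heisenberg models with short-range interactions}, J. Phys. A \textbf{15} (1982), 661--671.

\bibitem{LP} W.~Y.~Lam, U.~Pinkall, \emph{Holomorphic vector fields and quadratic differentials on planar triangular meshes}, in: Advances in Discrete Differential Geometry, Springer, 2016.

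\bibitem{MCA} M.~Mambrini, S.~Capponi, F.~Alet, \emph{Engineering $\mathrm{SU}(2)$ invariant spin models to mimic quantum dimer physics on the square lattice}, arXiv:1507.07703.

\bibitem{RMS} K.~S.~Raman, R.~Moessner, S.~L.~Sondhi, \emph{$\mathrm{SU}(2)$-invariant spin-$1/2$ Hamiltonians with RVB and other valence bond phases}, Phys. Rev. B \textbf{72} (2005), 064413.

\bibitem{RK} D.~S.~Rokhsar, S.~A.~Kivelson, \emph{Superconductivity and the quantum hard-core dimer gas}, Phys. Rev. Lett. \textbf{61} (1988), 2376--2379.

\bibitem{STCR} N.~C.~Saldanha, C.~Tomei, M.~A.~Casarin, D.~Romualdo, \emph{Spaces of domino tilings}, Discrete Comput. Geom. \textbf{14} (1995), 207--233.

\bibitem{SPCP} N.~Schuch, D.~Poilblanc, J.~I.~Cirac, D.~P\'erez-Garc\'ia, \emph{Resonating valence bond states in the PEPS formalism}, Phys. Rev. B \textbf{86} (2012), 115108; arXiv:1203.4816.

\bibitem{Sei} A.~Seidel, \emph{Linear independence of nearest neighbor valence bond states on the kagome lattice and construction of $\mathrm{SU}(2)$-invariant spin-$1/2$-Hamiltonian with a Sutherland--Rokhsar--Kivelson quantum liquid ground state}, Phys. Rev. B \textbf{80} (2009), 165131.

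\bibitem{Thu} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\bibitem{WS} J.~Wildeboer, A.~Seidel, \emph{Linear independence of nearest-neighbor valence bond states in several two-dimensional lattices}, Phys. Rev. B \textbf{83} (2011), 184430; arXiv:1101.1621.

\bibitem{ZWS} Z.~Zhou, J.~Wildeboer, A.~Seidel, \emph{Ground state uniqueness of the twelve site RVB spin-liquid parent Hamiltonian on the kagome lattice}, Phys. Rev. B \textbf{89} (2014), 035123; arXiv:1310.8000.

\end{thebibliography}

\end{document}
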